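\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\G}{\hat{\mathcal G}}
\newcommand{\T}{\mathcal T}
\newcommand{\TT}{\mathbb T}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\aug}{\mathrm{aug}}

\begin{document}

\title{On the Equivalence and the Kernel of 3d Quantum Trace Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Kricker compared the 3d quantum trace maps of Garoufalidis--Yu and Panitch--Park through a surjection of quantum gluing modules, and conjectured that this surjection is injective. We prove their conjecture over every coefficient ring. For torus cusps we also show that identifying the shape parameters of opposite edges loses no information, so all versions of the map have the same kernel. We then prove that this kernel is never zero for a knot complement. For every knot in $S^3$ and every ideal triangulation, it contains a free module of rank one over the polynomials in the meridian. The kernel element comes from a skein-valued analogue of the twisted Alexander polynomial.
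\end{abstract}
\maketitle

\section{Introduction}

Let $Y$ be a connected oriented cusped 3-manifold with an ideal triangulation $\T$. A 3d quantum trace map
\[
Tr_\T\colon \Sk(Y)\to\G_\T
\]
relates two quantizations of the $\mathrm{SL}_2$-character variety of $Y$. Its domain is the Kauffman bracket skein module \cite{Prz,Tur}, which is defined topologically. Its codomain is the quantum gluing module \cite{Dim}, a quotient of a quantum torus of shape parameters.

Agarwal, Gang, Lee and Romo \cite{AGLR} conjectured that such a map exists for hyperbolic knot complements. Their conjecture also asks that it be injective on even skeins, by analogy with the map of Bonahon and Wong for surfaces \cite{BW}. Maps were then constructed by Garoufalidis and Yu \cite{GY1}, by Panitch and Park \cite{PP}, and by Chen and Kricker \cite{CK}; we write $Tr_\T$ for the last one. Chen and Kricker showed that $Tr_\T$ lifts the map of \cite{GY1}, and that $Tr^{[\mathrm{PP}]}_\T=\mu\circ Tr_\T$ for a surjection
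\[
\mu\colon\G_\T\twoheadrightarrow\G_\T^{[\mathrm{PP}]}.
\]
They conjectured that $\mu$ is injective \cite[Conjecture 5.27]{CK}. We prove that the three maps are equivalent, and that for knot complements they are never injective.

\subsection{The three quantum trace maps are equivalent.}

\begin{thm}\label{thm:mu}
For every $(Y,\T)$ and every coefficient ring, $\mu$ is an isomorphism. It identifies $Tr_\T$ with $Tr_\T^{[\mathrm{PP}]}$.
\end{thm}

The proof is short. Panitch and Park impose their relations in a larger quantum torus, and projecting onto the smaller one gives an inverse of $\mu$.

The module $\G_\T^{[\mathrm{GY}]}$ of \cite{GY1} is the quotient of $\G_\T$ in which opposite edges of each tetrahedron have the same shape parameter. Here we follow the orientation and labeling conventions of \cite{CK}. This quotient does not affect the trace map either.

\begin{thm}\label{thm:GY}
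Suppose that all cusps are tori. Then the image of $Tr_\T$ lies in a direct summand of $\G_\T$ which maps isomorphically onto a direct summand of $\G_\T^{[\mathrm{GY}]}$. Hence the maps of \cite{GY1}, \cite{PP} and \cite{CK} have the same kernel and canonically isomorphic images.
\end{thm}

\subsection{The quantum trace map of a knot complement is never injective.}

Let $Y=S^3\setminus K$ for a knot $K$, and take the universal coefficient ring $R=\ZZ[i][A^{\pm1/2}]$. Adding a meridian $x$ of $K$ to a link makes $\Sk(Y)$ an $R[x]$-module. A skein is \emph{even} if it is a combination of links that vanish in $H_1(Y;\ZZ/2)$.

\begin{thm}\label{thm:kernel}
For every knot $K\subset S^3$ and every ideal triangulation $\T$ of its complement, the kernel of $Tr_\T$ contains a free $R[x]$-module of rank one generated by an even skein. In particular, $Tr_\T$ is not injective on even skeins, either over $R$ or over its field of fractions.
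\end{thm}

Thus none of the three maps has the injectivity asked for in \cite{AGLR}. At $A=\pm1$ one expects a kernel, because the gluing equations miss the generic abelian representations. This says nothing about generic $A$, since specialization does not preserve injectivity. We therefore construct a kernel element directly. Its classical model is the numerator of Wada's twisted Alexander polynomial \cite{Wa}, with the variable set equal to an eigenvalue of the meridian. That function vanishes at irreducible representations but not at the trivial one. The proof has three steps.
\begin{enumerate}
\item We drill out an edge of $\T$ and extend $Tr_\T$ to stated tangles. The extension behaves as if the knot were colored by Verma modules near the two ends of the edge (Proposition \ref{prop:verma}).
\item We run a braided exterior algebra along $K$. This gives an element $W\in\Sk(Y)[t^{\pm1}]$ with classical value $1$ at the trivial representation (Lemma \ref{lem:aug}).
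\item The action and the coaction of the exterior algebra give two skein identities. Together with (1), they show that the trace of $W$ is torsion when $t$ is, up to a fixed power of $A$, either eigenvalue of the meridian (Proposition \ref{prop:vanish}).
\end{enumerate}

Step (2) adapts to skein modules the knot invariants that Garoufalidis and Kashaev build from braided Hopf algebras \cite{GK}. It is also related to the work of L\'opez Neumann on twisted Drinfeld doubles \cite{LN} and to the quantum determinant of Huynh and L\^e \cite{HL}. Berest and Samuelson \cite{BS} conjectured that the skein module of the unknot, which quantizes the abelian representations, embeds in that of every knot complement. We expect our kernel element to lie in such a submodule, but we do not prove this. We also do not determine the whole kernel, and Theorem \ref{thm:kernel} does not cover links or knots in other 3-manifolds.

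\section{Quantum gluing modules and quantum trace maps}\label{sec:background}

We recall what we need from \cite{CK}. The coefficient ring $R$ contains invertible elements $A^{1/2}$ and $\kappa=(-A^2)^{1/2}$. Square brackets denote Weyl ordering. Edges and faces of the unglued tetrahedra are called \emph{bare}.

\subsection{The quantum gluing module}
A tetrahedron $T$ has a quantum torus with generators $\hat z,\hat z',\hat z''$ for three edges at a vertex and $\hat y,\hat y',\hat y''$ for the opposite edges. For $a,b\in\{z,y\}$,
\[
\hat a\hat b'=A\hat b'\hat a,\qquad \hat a'\hat b''=A\hat b''\hat a',\qquad \hat a''\hat b=A\hat b\hat a''.
\]
Let $\TT$ be the tensor product of these tori. The Weyl-ordered product of the three generators at a vertex of a tetrahedron is a \emph{vertex monomial}; it is central. The Weyl-ordered product of the generators around an edge $e$ of $\T$ is the \emph{edge monomial} $\hat e$.

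Let $E\subset\TT$ be the left ideal generated by the elements $\hat e+A^2$. Let $J\subset\TT$ be the right ideal generated by the elements $w-\kappa$, for $w$ a vertex monomial, and by $\hat z^2+\hat z''^{-2}-1$ for each tetrahedron. Then
\[
\G_\T=\TT/(E+J).
\]
The vertex relations of $T$ imply
\begin{equation}\label{eq:theta}
\theta_T:=\hat y\hat z^{-1}\equiv\hat y'\hat z'^{-1}\equiv\hat y''\hat z''^{-1},\qquad \theta_T^2\equiv1 .
\end{equation}
The element $\theta_T$ is central, and $\G_\T^{[\mathrm{GY}]}$ is obtained by setting every $\theta_T$ equal to $1$.

\subsection{The state sum}
Each bare face carries three marking edges, directed from the midpoints of its sides (sources) to its center (a sink). The reduced stated skein module $\overline{\Sk}(T)$ is graded by the vector $d(w)$ of sums of states on the marking edges, and these vectors carry a skew form $\langle\ ,\ \rangle$.

The module $\overline{\Sk}(T)$ is spanned by products of \emph{corner arcs}. These are the arcs $\Gamma^{\pm1}$ at the sinks, which act on the left, and the arcs $\hat a^{\pm1}$ at the sources, which act on the right. The exponent is the common state of the two ends. Two arcs at a sink satisfy
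\begin{equation}\label{eq:Gamma}
\Gamma'\cup\Gamma=A^{\langle d(\Gamma'),d(\Gamma)\rangle}\,\Gamma\cup\Gamma'.
\end{equation}
The trace map $Tr_T$ of a tetrahedron \cite[\S3.1]{CK} sends the empty skein to $1$ and satisfies
\begin{equation}\label{eq:TrT}
\begin{aligned}
Tr_T(w\cup\hat a^{\pm1})&=A^{\frac12\langle d(w),d(\hat a^{\pm1})\rangle}\,Tr_T(w)\,\hat a^{\pm1},\\
Tr_T(\Gamma^{\pm1}\cup w)&=A^{\frac12\langle d(\Gamma^{\pm1}),d(w)\rangle}\,\kappa^{\mp1}\,Tr_T(w).
\end{aligned}
\end{equation}
For a link $\ell$, slide its intersections with the faces onto the marking edges, along the standard foliations of the faces. Then
\begin{equation}\label{eq:statesum}
Tr_\T(\ell)=\sum_{\vec s}\ \bigotimes_{T\in\T}Tr_T(\ell_T^{\vec s}),
\end{equation}
where $\vec s$ runs over the states of the intersection points. A tensor is \emph{balanced} if its degrees agree on marking edges that are glued together. The skew form vanishes on the degrees of any two balanced tensors \cite[\S2.6]{CK}.

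\subsection{The module of Panitch and Park}
We use the description in \cite[\S\S5.3--5.5]{CK}. Let $\mathbb S$ be the tensor product of the face cone modules. It is a quantum torus with a generator $\{a,f\}$ for each edge $a$ of each bare face $f$, and generators from different bare faces commute. Sending $\hat a$ to $\{a,f\}\{a,f'\}$, where $f$ and $f'$ are the bare faces containing $a$, identifies $\TT$ with the span of a sublattice of monomials in $\mathbb S$.

For two edges $a,b$ of $f$, put $g_{ab}=\kappa^{-1}[\{a,f\}\{b,f\}]$. Let $\tilde J\subset\mathbb S$ be the right ideal generated by
\begin{align*}
\tilde v&=g_{zz'}\,g_{z'z''}\,g_{z''z}-\kappa^{-2},\\
\tilde\ell&=[g_{zy'}^{-1}g_{y'z''}]-[g_{z''y}^{-1}g_{yz'}]\,g_{zz'}-g_{z'z''}^{-1}\,[g_{z'y''}^{-1}g_{y''z}]
\end{align*}
and their images under the rotations of each tetrahedron. The module $\G_\T^{[\mathrm{PP}]}$ is the image of $\TT$ in $\mathbb S/(\mathbb SE+\tilde J)$, and $\mu$ is induced by the inclusion $\TT\subset\mathbb S$. The edge monomials commute with each other, since they lie in the image of the commutative bigon algebras of the face suspensions.

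\section{Equivalence of the quantum trace maps}

\subsection{Proof that $\mu$ is an isomorphism}

\begin{lem}\label{lem:JS}
We have $\tilde J\subset J\,\mathbb S$.
\end{lem}

\begin{proof}
Let $w=[\hat z\hat z'\hat z'']$. Then $\tilde v=\kappa^{-3}(w-\kappa)\in J$. Let $f$ be the bare face with edges $z,z'',y'$. Multiplying $\tilde\ell$ on the right by a unit gives, as in \cite[\S5.5]{CK},
\[
\tilde\ell\,[\{z,f\}\{z'',f\}^{-1}]=1-\kappa^{-1}w\hat z''^{-2}-\kappa w^{-1}\hat z^2.
\]
The right side lies in $\TT$. Modulo the vertex relations it is $1-\hat z''^{-2}-\hat z^2$, so it lies in $J$.

A rotation of the tetrahedron permutes $z,z',z''$ cyclically and replaces some edges by their opposites. The replacements do not change squares, by \eqref{eq:theta}. For the cyclic permutations, note that $\hat z''^{-2}\hat z^{-2}=A^2\hat z'^2w^{-2}\equiv-\hat z'^2$. Hence
\[
(\hat z^2+\hat z''^{-2}-1)\,\hat z^{-2}\equiv-(\hat z'^2+\hat z^{-2}-1).
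\]
Repeating this once more shows that all three lagrangian relations lie in $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mu}]
Let $\pi\colon\mathbb S\to\TT$ fix the monomials of $\TT$ and kill all other monomials. Multiplication by a monomial of $\TT$ preserves the sublattice and its complement, so $\pi$ is a map of $\TT$-bimodules. By Lemma \ref{lem:JS},
\[
\pi(\mathbb SE+\tilde J)\subset\TT E+J\TT=E+J.
\]
So $\pi$ induces a map $\mathbb S/(\mathbb SE+\tilde J)\to\G_\T$ with $\pi\circ\mu=\mathrm{id}$. Thus $\mu$ is injective. It is surjective and satisfies $\mu\circ Tr_\T=Tr_\T^{[\mathrm{PP}]}$ by \cite[Theorem 1.3]{CK}.
\end{proof}

\subsection{Identifying opposite edges}\label{subsec:grading}
Grade $\TT$ by mod 2 sums of bare faces, giving $\hat a$ the sum of the two bare faces that contain $a$. The generators of $J$ have degree zero. View the bare faces as half-edges of the dual graph of $\T$. Then $\deg\hat e$ is the boundary of the 2-cell dual to $e$, and $\G_\T$ is graded by the quotient by these boundaries.

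By \eqref{eq:TrT} and \eqref{eq:statesum}, $Tr_\T(\ell)$ is homogeneous, and its degree is the mod 2 cycle that $\ell$ traces in the dual graph. In particular, \emph{the kernel of $Tr_\T$ is graded by $H_1(Y;\ZZ/2)$.}

\begin{proof}[Proof of Theorem \ref{thm:GY}]
Send each bare face to the face of $\T$ that it defines. This gives a coarser grading $\G_\T=\bigoplus_c\G_c$ by mod 2 sums of faces, in which cycles of the dual graph have degree zero. Thus the image of $Tr_\T$ lies in $\G_0$.

By \eqref{eq:theta}, the elements $\theta_T$ define an action of $(\ZZ/2)^\T$ on $\G_\T$, and $\G_\T^{[\mathrm{GY}]}$ is the module of coinvariants. The degree of $\theta_T$ is $\partial T$. As $Y$ is connected, a product of distinct $\theta_T$ has degree zero only if it is empty or equals $\theta=\prod_T\theta_T$.

Suppose there are $N$ tetrahedra. Since the cusps are tori, there are also $N$ edges. The edge monomials commute, so their product is the Weyl-ordered product of all generators of $\TT$. By the vertex relations this product acts on $\G_\T$ as $(-A^2)^N\theta$. By the edge relations it acts as $(-A^2)^N$. Hence $\theta$ acts trivially.

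The quotient of $(\ZZ/2)^\T$ by $\theta$ therefore acts on $\G_\T$, and it permutes the degrees $c$ freely. Its coinvariants are isomorphic to the direct sum of the $\G_c$, with one $c$ from each orbit. We may take $c=0$ as one of them.
\end{proof}

\section{The quantum trace map near an edge}\label{sec:edge}

From now on $Y=S^3\setminus K$ and $R=\ZZ[i][A^{\pm1/2}]$. We orient $K$ and fix an edge $e$ of $\T$.

\subsection{A stated quantum trace map}
Choose a marking edge $\gamma$ of a bare face whose source lies on $e$, and let $\N$ be a short initial segment of $\gamma$. Slit $Y$ open along the strip formed by $e$ and the leaves through $\N$. The result $Y_e$ is the exterior of $K\cup e$. We mark it by $\N$, on the side of the chosen bare face. The boundary of the slit is a tube around $e$, and $\N$ is an arc of a meridian of this tube.

Let $\ell$ be a stated tangle in $(Y_e,\N)$. If its states sum to zero, define $\psi(\ell)\in\G_\T$ by \eqref{eq:statesum}, treating its endpoints as endpoints on $\gamma$. Otherwise put $\psi(\ell)=0$.

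\begin{lem}
This defines a homomorphism $\psi\colon\Sk(Y_e,\N)\to\G_\T$ which agrees with $Tr_\T$ on links.
\end{lem}

\begin{proof}
We follow the proof of the splitting theorem in \cite[\S2.6]{CK}. An isotopy in $Y_e$ is a sequence of the moves (I)--(V) listed there, performed away from the slit. Invariance under (I)--(IV) uses only skein relations in the tetrahedra. The two cases of (V) are local computations, at a sink and at an edge other than $e$. Their only global input is that the tensors in the state sum are balanced. This is still true, because the endpoints on $\N$ contribute zero to the degree on $\gamma$. Finally, the skein relations at $\N$ are skein relations at $\gamma$.
\end{proof}

Remove from $S^3$ a ball around $e$ that meets $K$ in two short arcs, and identify what is left with a box. Then $Y_e$ is the exterior of a two-strand tangle $\tau$ with four endpoints on the top face. Capping endpoints $1,2$ and endpoints $3,4$ recovers $K$, and $e$ joins the two caps. We choose the identification so that:
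\begin{enumerate}
\item[(a)] $K$ points down at endpoints $1,3$ and up at endpoints $2,4$;
\item[(b)] $\N$ is a vertical segment on the left wall, with its source at the top;
\item[(c)] the meridian of $e$ through $\N$ crosses the top face in front of endpoints $1,2$ and behind endpoints $3,4$.
\end{enumerate}
We call the strands of $K$ \emph{thick} and the strands of skeins \emph{thin}. We write $X$ and $X^*$ for upward and downward thick points, and $V$ for a thin point. Diagrams are composed from bottom to top.

The thin tangles from $V\otimes X$ to itself, with the thick strand vertical, form the relative skein module of an annulus with one point on each boundary circle. This is the algebra of Laurent polynomials in the monodromy $u=c_{X,V}c_{V,X}$, where $c$ denotes a positive crossing of braids. Resolving the crossing of the meridian $x$ with the thin strand gives
\begin{equation}\label{eq:CH}
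u^2+A^{-2}xu+A^{-4}=0.
\end{equation}
So this algebra is free on $1,u$ over the polynomials in $x$. The same holds for $X^*$.

\subsection{The meridians at the ends of the edge}
We use the standard dictionary between stated skeins and $U_q(\mathfrak{sl}_2)$, with $q=A^2$ \cite{CL}. A thin point is the two-dimensional module $V$, with weight basis $v_\pm$ and dual basis $\xi_\pm$. A stated endpoint on $\N$ is a weight covector or, by self-duality, a weight vector. We name the generators $\mathsf E,\mathsf F$ so that the $R$-matrix acts by $\mathsf E$ on the strand behind and by $\mathsf F$ on the strand in front.

Let $u_j$ be the pure braid on $VX^*XX^*X$ in which the thin strand passes in front of the first $j-1$ thick strands, performs the monodromy around the $j$th, and returns in front. Its four matrix entries are stated arcs, which act on $\Sk(Y_e,\N)$ by stacking on top. Put $\xi_1=\xi_2=\xi_-$ and $\xi_3=\xi_4=\xi_+$.

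\begin{lem}\label{lem:flag}
There are a monomial $\hat m\in\TT$ commuting with the edge monomials, and units $c_j\in R$, such that for all $v\in V$ and all stated tangles $\ell$,
\[
\psi\bigl((\xi_j\otimes1)\,u_j\,(v\otimes1)\cdot\ell\bigr)=\xi_j(v)\,\psi(\ell)\,\lambda_j,\qquad \lambda_j=c_j\,\hat m^{(-1)^j}.
\]
\end{lem}

\begin{proof}
We recall the height exchange relations \cite[Lemma 2.4]{Le}. Suppose a strand reaches a marking edge by running along the boundary from one side. For one of its two states, which we call \emph{extremal} for that side, exchanging its height with that of a neighboring endpoint of state $s$ only multiplies the skein by $A^{\pm s}$. For the other state there may be a further term, in which the strand carries the extremal state. The two sides have opposite extremal states. A corner arc with two extremal ends is a bad arc. It can therefore be slid to its vertex at the cost of a power of $A$ (compare \cite[Lemma 4.4]{LY}), and there it vanishes in the reduced skein module.

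By (c), the loops $u_1,u_2$ lie on the back side of $\N$, and $u_3,u_4$ on the front side. A strand coming from the back side is behind in every height exchange. So its extremal state is the covector killed by $\mathsf E$, which is $\xi_-$. Thus $\xi_j$ is extremal for the side containing $u_j$. Up to units, the two entries to be computed are an arc $\alpha$ whose upper end is extremal. Its lower end is extremal for the off-diagonal entry and not for the diagonal one.

Orient $\alpha$ from its upper end. It follows the tube to one end of $e$, runs around a meridian of $K$ in a collar of the cusp, and returns. It lies nearer to the boundary than $\ell$, and its height in the box is monotone.

In a tetrahedron, the six marking edges around an ideal vertex form a hexagon. Push $\alpha$ onto these hexagons. We do so without crossing the face at $\gamma$, using instead the other marking edge at the same corner of that face. Cut $\alpha$ at every marking edge it meets. Where it crosses a face we use the state sum. Elsewhere we use the boundary skein relation (S4) of \cite{CK}, which replaces a strand by a sum of pairs of endpoints with opposite states. The pieces are corner arcs. They are stacked in the order in which $\alpha$ visits them, and their endpoints are nearer to the sources than those of $\ell$.

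At each cut, exactly one of the two new ends is extremal for the side of the ideal vertex. Indeed, at a cut by (S4) the states are opposite and the sides agree. At a face the states agree and the sides, seen from the two tetrahedra, are opposite. Now the first piece starts with an extremal end. If the term is nonzero, this piece finishes with a non-extremal end, so the second piece starts with an extremal end, and so on. Hence the off-diagonal entry gives zero, and the diagonal entry gives a single term. In that term every piece has equal states at its two ends.

Let $\Gamma$ be a piece at a sink. Sliding it to the sink past a tangle $w$ produces bad arcs, which vanish, and a power of $A$ whose exponent is linear in $d(w)$. The degrees of the corner arcs at a sink span a sublattice of finite index, so \eqref{eq:Gamma} shows that this exponent is $\langle d(w),d(\Gamma)\rangle$. By \eqref{eq:TrT}, each piece $p$ therefore multiplies $Tr_T(w)$ on the right by $A^{\frac12\langle d(w),d(p)\rangle}$ times either $\kappa^{\pm1}$ or $\hat a^{\pm1}$.

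The part of the total exponent that depends on $\ell$ is half the skew pairing of the split tangles $\ell$ and $\alpha$. It vanishes because both are balanced. So $\psi(\ell)$ is multiplied by a unit independent of $\ell$ and by a monomial $\hat w_\alpha$.

The monomial $\hat w_\alpha$ has one factor $\hat a^{\pm1}$ for each bare edge around which $\alpha$ turns. The sign is the extremal state at the start of that piece. It depends only on whether the turn is to the left or to the right, seen from the cusp. Thus $\hat w_\alpha^{\pm1}$ is the usual holonomy monomial of a curve on the cusp torus, with the same sign for all $j$. It commutes with the edge monomials \cite{NZ}, so it acts on $\G_\T$ by right multiplication.

Moving $\alpha$ across a triangle or a vertex of the cusp triangulation changes $\hat w_\alpha$ by a vertex or an edge monomial, and these act by units. So, up to a unit, the action of $\hat w_\alpha$ depends only on the homology class of $\alpha$ in the torus. By (a), this class is one oriented meridian for $j=2,4$ and its inverse for $j=1,3$.
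\end{proof}

Let $M$ be a variable, acting on $\G_\T$ as $A^2\lambda_4$. Lemma \ref{lem:flag} and \eqref{eq:CH} show that, under $\psi$, the meridian of the $j$th strand acts by $-(A^2\lambda_j+A^{-2}\lambda_j^{-1})$. All four meridians are isotopic in $Y$. Hence for $s\in\Sk(Y)$ and every $j$,
\begin{equation}\label{eq:x}
Tr_\T(xs)=-Tr_\T(s)\,(A^2\lambda_j+A^{-2}\lambda_j^{-1})=-Tr_\T(s)\,(M+M^{-1}).
\end{equation}
Let $\KK=\mathbb Q(i,A^{1/2},M^{1/2})$, and let $Tr_\KK$ be the composition of $Tr_\T$ with the map to $\G_\KK=\G_\T\otimes_{R[M^{\pm1}]}\KK$.

\emph{Until Section \ref{subsec:end} we assume that $Tr_\KK\ne0$.} Then \eqref{eq:x} determines the units in Lemma \ref{lem:flag}:
\[
\lambda_1=\lambda_3=A^{-2}M^{-1},\qquad\lambda_2=\lambda_4=A^{-2}M.
\]
Whenever we work over $\KK$, we set the meridian of each thick strand equal to $-(M+M^{-1})$. By the above, this is compatible with $\psi$.

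\subsection{Verma modules}
Write $M^{1/2}=A^\nu$, where $\nu$ is a formal weight. Let $H^+(n)$ and $H^-(n)$ be the Verma modules over $\KK$ with highest and lowest weight $n$. We use two standard facts.
\begin{enumerate}
\item[(V1)] A thin loop around $H^+(n)$ or $H^-(-n)$ acts by $-(A^{2n+2}+A^{-2n-2})$.
\item[(V2)] On $V\otimes H^+(n)$, the monodromy is $A^{2n}$ on the highest vector and $A^{-2n-4}$ on singular vectors of weight $n-1$. On the lowest vector of $V\otimes H^-(-n)$ it is $A^{2n}$.
\end{enumerate}
Color the four thick points by the simple modules
\[
H_1=H^-(1+\nu),\quad H_2=H^-(1-\nu),\quad H_3=H^+(-1-\nu),\quad H_4=H^+(-1+\nu).
\]
Let $\epsilon_j$ be the coefficient of the generating vector of $H_j$, and let $\epsilon=\epsilon_1\otimes\dots\otimes\epsilon_4$.

Consider words $B$ made of $X^*XX^*X$ and any number of thin points. A morphism between such words is \emph{straight} if its thick strands are vertical. The Reshetikhin--Turaev functor $\F$ is defined on straight morphisms, including stated ones. Let $\F(B)^\vee$ be the tensor product of the graded duals of the factors of $\F(B)$.

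\begin{prop}\label{prop:verma}
Let $\Omega$ be a skein in the exterior of $\tau$ whose endpoints on the top face form the word $B$. There is a unique $\KK$-linear map $\Psi_\Omega\colon\F(B)^\vee\to\G_\KK$ such that
\[
\Psi_\Omega(\epsilon\circ\F(\eta))=\psi(\eta\circ\Omega)
\]
for every stated straight morphism $\eta\colon B\to X^*XX^*X$. Consequently, $\Psi_{g\circ\Omega}(\zeta)=\Psi_\Omega(\zeta\circ\F(g))$ for every straight morphism $g$.
\end{prop}

\begin{proof}
Let $\mathcal A$ be the stated skein algebra over $\KK$ of the four-punctured top face, with one marking. It is generated by the entries of the $u_j$ \cite{CL}. Let $I$ be the right ideal generated by the entries of the rows $(\xi_j\otimes1)(u_j-\lambda_j)$. By Lemma \ref{lem:flag}, $\psi$ kills $I\cdot\Sk(Y_e,\N)$. We claim that $a\mapsto\epsilon\circ\F(a)$ induces an isomorphism from $\mathcal A/I$ to $(H_1\otimes\dots\otimes H_4)^\vee$.

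\emph{The map kills $I$.} For $j=1,2$, the covector $\xi_-\otimes\epsilon_1\otimes\epsilon_2$ is supported on a one-dimensional lowest weight space. There $u_j$ acts by $\lambda_j$, by (V2). For $j=3,4$, the thin strand first passes in front of $H_1\otimes H_2$. The covector $\epsilon_1\otimes\epsilon_2$ kills the image of $\mathsf E$, so only the diagonal part of this crossing contributes. The same argument then applies to the highest weight space of $V\otimes H_3\otimes H_4$.

\emph{A spanning set.} By \eqref{eq:CH}, the closed meridian of the $j$th strand is congruent to a scalar modulo $I$. This meridian is a combination of the two diagonal entries of $u_j$ with unit coefficients. So three entries of $u_j$ are congruent to scalars. Let $y_j$ be the fourth.

Work over the localization of $\mathbb Q(i,M^{1/2})[A^{1/2}]$ at $A^{1/2}=1$, and let $\mathcal A_d$ be the span of the products of at most $d$ entries. The entries satisfy the usual quadratic exchange relations, given by braids with two thin strands. At $A=1$ a crossing of thin strands is the flip. So any two entries commute modulo $(A^{1/2}-1)\mathcal A_2$. Hence $\mathcal A_d$ is spanned, modulo $I\cap\mathcal A_d$ and $(A^{1/2}-1)\mathcal A_d$, by the monomials $y_1^{n_1}y_2^{n_2}y_3^{n_3}y_4^{n_4}$ of degree at most $d$. By Nakayama's lemma, these monomials span $\mathcal A/I$.

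\emph{Its image is a basis.} Index the weight covectors of $H_j$ by their level, with $\epsilon_j$ at level zero. For $j=1,2$, the operator $\F(y_j)$ is $\mathsf F$ on $H_j$ times an invertible diagonal operator. For $j=3,4$, it is $\mathsf E$ on $H_j$ times an invertible diagonal operator, plus terms that do not raise the level of a covector on $H_j$. It does not act on the later factors. So $\epsilon\circ\F(y_1^{n_1}\cdots y_4^{n_4})$ is a nonzero multiple of the covector of level $(n_1,\dots,n_4)$, plus covectors for which $(n_4,n_3)$ is lexicographically smaller. These form a basis, which proves the claim.

Now let $B$ be general. By (S4), every $\eta$ is a combination of terms $a\circ\omega$. Here $a\in\mathcal A$, and $\omega$ pulls the thin points of $B$ in front of the thick strands and ends them on $\N$ with some states. Pulling the strands is an invertible operation under $\F$. So the claim implies that $\eta\mapsto\epsilon\circ\F(\eta)$ is onto $\F(B)^\vee$, with kernel spanned by the $a\circ\omega$ for $a\in I$. Since $\psi(a\circ\omega\circ\Omega)=0$ for such $a$, the proposition follows.
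\end{proof}

The proposition extends to direct sums of words and to summands cut out by straight idempotents.

\section{A skein-valued Alexander polynomial}\label{sec:W}

\subsection{Thick and thin tangles}
Let $\mathcal C$ be the rigid braided category over $\ZZ[A^{\pm1},t^{\pm1}]$ of framed tangles with two kinds of strands. Thin strands are unoriented and satisfy the Kauffman relations. Thick strands are oriented and satisfy no relation. We allow direct sums and summands of objects.

A morphism of $\mathcal C$ lying over a thick tangle is a skein in its exterior, up to the diffeomorphisms induced by isotopies of the tangle. These diffeomorphisms fix the boundary, so they are isotopic to the identity when the exterior is a handlebody. This is the case for a slice of a diagram with at most one thick crossing or extremum. We use identities of $\mathcal C$ only over such slices and then glue them. All resulting identities therefore hold in the skein module of the exterior of the fixed thick tangle.

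We also attach an integer degree to each object and require morphisms to preserve it. We place $X$ in degree $0$ and $V$ in degree $1$, so that $V^*$ is a thin point in degree $-1$. Let $D$ be the empty object in degree $2$. If $B,B'$ have degrees $d,d'$ and $B'$ has algebraically $n'$ thick points, put
\[
c'_{B,B'}=(-A^{-1})^{dd'}\,t^{dn'}\,c_{B,B'}.
\]
This is again a braiding. On $V\otimes V$ it has eigenvalues $-1$ and $A^{-4}$, and $1+c'$ is $-A^{-2}$ times the cap followed by the cup. The Nichols algebra of $V$ is therefore the quantum exterior algebra
\[
\Lambda=\mathbf 1\oplus V\oplus D.
\]
Its product $V\otimes V\to D$ is the cap. The object $V$ is primitive, and the component $D\to V\otimes V$ of the coproduct is $-A^{-2}$ times the cup. Thus $\Lambda$ is a Hopf algebra in $(\mathcal C,c')$, with no denominators and with invertible antipode.

\subsection{Yetter--Drinfeld modules}
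We use the following standard facts about left Yetter--Drinfeld modules over a Hopf algebra with invertible antipode in a rigid braided category \cite{Bes,HS}. We call them YD modules.
\begin{enumerate}
\item[(Y1)] They form a rigid braided category. Tensor products, duals, evaluations and coevaluations are those of the underlying objects. The braiding applies the coaction to the first factor, then $c'$, then the action to the second factor.
\item[(Y2)] For any object $B$, the free module $\Lambda\otimes B$ has a unique YD structure whose coaction is trivial on $B$. Any morphism from $B$ to the coinvariants of a YD module extends to a YD morphism from $\Lambda\otimes B$.
\end{enumerate}

For a YD module $P$, let $\delta\colon P\to V\otimes P$ be the degree one component of the coaction. Let $\delta^\vee\colon P\to V^*\otimes P$ be the transpose of the action of $V$. Each operator $Q\in\{\delta,\delta^\vee\}$ has the following properties, by the (co)module axioms.
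\begin{enumerate}
\item[(Q1)] It commutes with YD morphisms and vanishes on the unit object.
\item[(Q2)] On a tensor product, $Q_{P\otimes P'}=Q_P\otimes1+(\chi\otimes1)(1\otimes Q_{P'})$. On each homogeneous summand of $P$, the morphism $\chi$ is a unit times one crossing of the thin strand with $P$.
\item[(Q3)] In $(1\otimes Q)Q$, the two new thin strands are joined by a cup.
\end{enumerate}

Let
\[
Z=\Lambda\otimes X=Z_0\oplus Z_1\oplus Z_2.
\]
The Yetter--Drinfeld condition, applied to the primitive object $V$, gives
\begin{equation}\label{eq:delta}
\delta=1-c'_{X,V}c'_{V,X}=1-tu\qquad\text{on } Z_1=V\otimes X.
\end{equation}

\subsection{The element $W$}
Fix a diagram of $\tau$ in which every maximum is an evaluation $X^*\otimes X\to\mathbf1$ and every minimum is a coevaluation $\mathbf1\to X\otimes X^*$. This can be arranged by adding curls. Coloring the diagram by $Z$ gives a skein
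\[
\Omega_Z\colon\mathbf1\to Z^*\otimes Z\otimes Z^*\otimes Z
\]
in the exterior of $\tau$. We define two straight morphisms $k_1,k_2\colon Z^*\otimes Z\to X^*\otimes X$. The first is the projection to $Z_0^*\otimes Z_0$. The second is $1\otimes\ev_\Lambda\otimes1$, so that $\ev_Z=\ev_X\circ k_2$.

\begin{defn}
The element $W\in\Sk(Y)[t^{\pm1}]$ is the image of the combination of links $(k_1\otimes k_2)\circ\Omega_Z$ under the inclusion $Y_e\subset Y$.
\end{defn}

In other words, we cut $K$ open at the first end of $e$, color it by $Z$, and take the degree zero component at the cut.

Let $\aug\colon\Sk(Y)\to\ZZ[i]$ set $A^{1/2}=i$ and send a framed link with $n$ components to $(-2)^n$. This is the classical evaluation at the trivial representation.

\begin{lem}\label{lem:aug}
(i) At $t=1$ we have $\aug(W)=1$.

(ii) If $\aug(s)\ne0$, then $h(x)s\neq0$ for every nonzero $h\in R[x]$.
\end{lem}

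\begin{proof}
(i) Set $A=-1$ and $t=1$, and erase the thick strands. This is a braided functor to a symmetric category, in which $\Lambda$ is cocommutative. There every module is a YD module with the trivial coaction. By the uniqueness in (Y2), the coaction on $Z$ becomes trivial, so the YD braiding becomes the symmetry. The cut knot then evaluates like a trivial strand, whose degree zero component is $1$.

(ii) Let $\langle s\rangle_n\in R$ be the Kauffman bracket in $S^3$ of $s$ together with $K$, cabled by the $n$th Chebyshev polynomial of the second kind. At $A=-1$ it equals $(-1)^n(n+1)\aug(s)$, so it is nonzero. Moreover
\[
\langle h(x)s\rangle_n=h(-A^{2n+2}-A^{-2n-2})\,\langle s\rangle_n,
\]
and this is nonzero for all but finitely many $n$.
\end{proof}

\section{The kernel of the quantum trace map}

\subsection{A two-term quotient of $Z$}
We now work over $\KK$. By \eqref{eq:CH} we have $V\otimes X=X^+\oplus X^-$, where $u$ acts on $X^\pm$ by $A^{-2}M^{\pm1}$. Fix a sign $\sigma$ and set
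\[
t=A^2M^\sigma.
\]
By \eqref{eq:delta}, $\delta$ vanishes on $X^{-\sigma}$, and on $X^\sigma$ it is $1-M^{2\sigma}$ times the inclusion.

By (Y2), there is a YD morphism $\Lambda\otimes X^{-\sigma}\to Z$. It is a split epimorphism onto the summand $X^{-\sigma}\oplus Z_2$. Indeed, the composite $X\to V\otimes X^{-\sigma}\to Z_2$ of the cup, the projector and the cap is the partial trace of the projector, which is a nonzero scalar. The quotient
\[
L=L_0\oplus L_1,\qquad L_0=X,\quad L_1=X^\sigma,
\]
is therefore a YD module.

Slide the projection $Z\to L$ along the cut knot, one slice at a time. It is the identity in degree zero, so at this value of $t$ we may compute $W$ with $L$ in place of $Z$. Put
\[
\zeta_1=(\epsilon_1\otimes\epsilon_2)\circ\F(k_1),\qquad\zeta_2=(\epsilon_3\otimes\epsilon_4)\circ\F(k_2),
\]
both restricted to $L^*\otimes L$. Proposition \ref{prop:verma} gives
\begin{equation}\label{eq:TrW}
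Tr_\KK(W)=\Psi_{\Omega_L}(\zeta_1\otimes\zeta_2).
\end{equation}

In each of the four positions, $\F$ sends $L_a$ or $L_a^*$ to a Verma module. To identify it, consider a thin loop around the whole of $L_a$. By (V1) and (V2) for $H_4$, this loop acts by $-(A^{2\sigma a}M+A^{-2\sigma a}M^{-1})$. By transposition it acts on $L_a^*$ by the same scalar. So (V1) gives
\begin{equation}\label{eq:weights}
\begin{aligned}
\F(L_b^*\otimes L_a)&=H^-(1+\nu+\sigma b)\otimes H^-(1-\nu-\sigma a)&&\text{in positions }1,2,\\
\F(L_b^*\otimes L_a)&=H^+(-1-\nu-\sigma b)\otimes H^+(-1+\nu+\sigma a)&&\text{in positions }3,4.
\end{aligned}
\end{equation}
For $d\in\{-1,0,1\}$, let $P_d$ be the sum of the $L_b^*\otimes L_a$ with $\sigma(a-b)=d$. Then $\F(P_d)$ has lowest weight $2-d$ in positions $1,2$, and highest weight $d-2$ in positions $3,4$.

Take $Q=\delta^\vee$ if $\sigma=+$, and $Q=\delta$ if $\sigma=-$. From here on we ignore the degrees of thin points. In both cases $Q$ maps $P_d$ to $V\otimes P_{d+1}$. The operator
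\[
Q_-=(\xi_-\otimes1)\circ\F(Q)
\]
raises weights by one. It satisfies $Q_-^2=0$ by (Q3), since $\xi_-\otimes\xi_-$ kills the cup.

\subsection{The trace of $W$ vanishes}
The modules $H_3$ and $H_4$ are not dual to each other, so $\F$ is not defined on the thick cap. The next lemma serves as a substitute. Let $u_L,u_R$ be the monodromies of the thin strand of $X^*\otimes V\otimes X$ around the left and the right thick strand. Let $\mathcal E$ be the $\KK$-algebra they generate, and let $c=c_{X^*,V}\otimes1$.

\begin{lem}\label{lem:cap}
Suppose that $f\in c\,\mathcal E$ and $(1\otimes\ev_X)\circ f=0$. Then $(1\otimes\epsilon_3\otimes\epsilon_4)\circ\F(f)$ kills the singular vectors of weight $-3$ in $H_3\otimes V\otimes H_4$.
\end{lem}

\begin{proof}
The monodromy of $V$ around $X^*\otimes X$ is $u_{LR}=c\,u_Ru_Lc^{-1}$. Hence
\begin{equation}\label{eq:slide}
c\,(u_R-u_L^{-1})=(u_{LR}-1)\,c\,u_L^{-1}.
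\end{equation}
The cap kills $u_{LR}-1$. So the map $w\mapsto(1\otimes\ev_X)\,c\,w$ factors through the right module $\mathcal E/(u_R-u_L^{-1})\mathcal E$.

In this module, the span of $1,u_R$ equals the span of $1,u_L^{-1}$. By \eqref{eq:CH} it is stable under both generators, so it is the whole module. The images of $1$ and $u_R$ remain independent after capping, because straightening the cap identifies them with the basis $1,u$ for a single strand. Therefore $f\in c\,(u_R-u_L^{-1})\,\mathcal E$. By \eqref{eq:slide}, $f=(u_{LR}-1)g$ for some straight morphism $g$.

The module $H_3\otimes H_4$ is the direct sum of $H^+(-2),H^+(-4),\dots$, because these have distinct Casimir eigenvalues. The covector $\epsilon_3\otimes\epsilon_4$ factors through the projection to $H^+(-2)$. After applying $\F(g)$ and this projection, a singular vector of weight $-3$ becomes a singular vector of weight $-3$ in $V\otimes H^+(-2)$. By (V2) with $n=-2$, the monodromy fixes it.
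\end{proof}

\begin{lem}\label{lem:exact}
(i) In positions $1,2$ we have $\zeta_1\circ Q_-=0$.

(ii) In positions $3,4$ we have $\zeta_2=\zeta_2'\circ Q_-$ for some covector $\zeta_2'$.
\end{lem}

\begin{proof}
(i) The covector $\zeta_1$ is supported in weight $2$ of $\F(P_0)$. So $\zeta_1\circ Q_-$ is supported in weight $1$ of $\F(P_{-1})$. The lowest weight there is $3$.

(ii) Let $C_d$ be the highest weight space of $\F(P_d)$. It is spanned by products of highest vectors. We obtain a complex
\[
C_{-1}\xrightarrow{\ Q_-\ }C_0\xrightarrow{\ Q_-\ }C_1
\]
of spaces of dimensions $1,2,1$, and $\zeta_2$ is supported on $C_0$.

We first show that both maps are nonzero. The two terms of (Q2) land in different summands $L_b^*\otimes L_a$, so it is enough to consider the term containing $Q_L$. For $\sigma=-$, the morphism $Q_L$ is a nonzero multiple of the inclusion $X^-\to V\otimes X$. For $\sigma=+$, it is the transpose of the projection $V\otimes X\to X^+$. In either case $\F(Q_L)$ is a nonzero module map $H^+(n)\to V\otimes H^+(n+1)$, with $n\in\nu+\ZZ$. The image of the highest vector is singular, so it has a nonzero coefficient on the product of $v_-$ with the highest vector. The crossing $\chi$ multiplies this coefficient by a nonzero diagonal entry of the $R$-matrix. This applies to $C_{-1}$ and to one of the two summands of $C_0$. So both maps are nonzero, and the complex is exact at $C_0$.

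Next we show that $\zeta_2$ kills $Q_-C_{-1}$. The object $P_{-1}$ is a summand of $X^*\otimes V\otimes X$, cut out by a projector in $\mathcal E$. Let $f$ be $(1\otimes k_2)\circ Q$ composed with this projector. By (Q1) applied to $\ev_L$, we have $(1\otimes\ev_X)\circ f=0$.

Expand $f$ using (Q2). The first term is the projector followed by a thin tangle around $X^*$ alone. The second is the projector, then a thin tangle around $X$ alone, then one crossing of $X^*$. A thin tangle with two endpoints around one vertical thick strand is a polynomial in the monodromy, possibly followed by a crossing. So $f\in c\,\mathcal E$. The space $C_{-1}$ consists of singular vectors of weight $-3$, and Lemma \ref{lem:cap} gives $\zeta_2(Q_-C_{-1})=0$.

By exactness, $\zeta_2$ vanishes on the kernel of $Q_-\colon C_0\to C_1$. So it factors through a covector $\zeta_2'$ on $C_1$, which we extend by zero on the other weight spaces and summands.
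\end{proof}

\begin{prop}\label{prop:vanish}
We have $Tr_\KK(W)=0$ at $t=A^2M$ and at $t=A^2M^{-1}$.
\end{prop}

\begin{proof}
Each slice of $\Omega_L$ is a YD morphism. By (Q1), $Q\circ\Omega_L=0$ in the skein module of the exterior of $\tau$. So Proposition \ref{prop:verma} gives
\[
\Psi_{\Omega_L}\bigl((\xi_-\otimes\zeta_1\otimes\zeta_2')\circ\F(Q)\bigr)=0.
\]
Expand $Q$ by (Q2) on the product of the two copies of $L^*\otimes L$. The first term vanishes by Lemma \ref{lem:exact}(i). In the second term, $\xi_-\otimes\zeta_1$ is supported on the one-dimensional lowest weight space of $V\otimes H_1\otimes H_2$. So the crossing $\chi$ turns it into a nonzero multiple of $\zeta_1\otimes\xi_-$. By Lemma \ref{lem:exact}(ii), the covector above is therefore a nonzero multiple of $\zeta_1\otimes\zeta_2$. The proposition now follows from \eqref{eq:TrW}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:kernel}}\label{subsec:end}
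We first find $s\in\Sk(Y)$ with $Tr_\KK(s)=0$ and $\aug(s)\neq0$. If $Tr_\KK=0$, take the empty link. Otherwise, write
\[
W\equiv W_0+tW_1\pmod{t^2+A^2xt+A^4},\qquad W_0,W_1\in\Sk(Y).
\]
At $x=-(M+M^{-1})$, the roots of this quadratic are $A^2M^{\pm1}$. So Proposition \ref{prop:vanish} gives
\[
Tr_\KK(W_0)+A^2M^{\pm1}\,Tr_\KK(W_1)=0
\]
for both signs. Hence $Tr_\KK(W_0)=Tr_\KK(W_1)=0$. At $A=-1$ and $x=-2$, the quadratic is $(t-1)^2$. By Lemma \ref{lem:aug}(i), $\aug(W_0)+\aug(W_1)=1$. So one of $W_0,W_1$ can serve as $s$.

Since $Tr_\KK(s)=0$, there is a nonzero $g\in R[M^{\pm1}]$ with $Tr_\T(s)\,g(M)=0$. Write $g(M)g(M^{-1})=h(-M-M^{-1})$, where $h$ is a nonzero polynomial over $R$. By \eqref{eq:x}, the kernel of $Tr_\T$ is an $R[x]$-submodule, and it contains $h(x)s$. By Lemma \ref{lem:aug}(ii), $h(x)s$ is not $R[x]$-torsion.

By Section \ref{subsec:grading}, the even and odd parts of $h(x)s$ both lie in the kernel. At least one of them is not $R[x]$-torsion. Multiplying it by $x$ if it is odd, we obtain an even skein that generates a free $R[x]$-submodule of the kernel. \qed

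\begin{thebibliography}{AGLR}

\bibitem[AGLR]{AGLR} P. Agarwal, D. Gang, S. Lee and M. Romo, \emph{Quantum trace map for 3-manifolds and a `length conjecture'}, arXiv:2203.15985.

\bibitem[BS]{BS} Y. Berest and P. Samuelson, \emph{Double affine Hecke algebras and generalized Jones polynomials}, Compos. Math. 152 (2016); arXiv:1402.6032.

\bibitem[Bes]{Bes} Yu. N. Bespalov, \emph{Crossed modules and quantum groups in braided categories}, Appl. Categ. Structures 5 (1997).

\bibitem[BW]{BW} F. Bonahon and H. Wong, \emph{Quantum traces for representations of surface groups in $\mathrm{SL}_2(\mathbb C)$}, Geom. Topol. 15 (2011).

\bibitem[CK]{CK} Q. Chen and A. Kricker, \emph{On 3d quantum trace maps}, arXiv:2606.13268.

\bibitem[CL]{CL} F. Costantino and T. T. Q. L\^e, \emph{Stated skein algebras of surfaces}, J. Eur. Math. Soc. 24 (2022); arXiv:1907.11400.

\bibitem[Dim]{Dim} T. Dimofte, \emph{Quantum Riemann surfaces in Chern--Simons theory}, Adv. Theor. Math. Phys. 17 (2013); arXiv:1102.4847.

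\bibitem[GK]{GK} S. Garoufalidis and R. Kashaev, \emph{Multivariable knot polynomials from braided Hopf algebras with automorphisms}, arXiv:2311.11528.

\bibitem[GY]{GY1} S. Garoufalidis and T. Yu, \emph{A quantum trace map for 3-manifolds}, arXiv:2403.12424.

\bibitem[HS]{HS} I. Heckenberger and H.-J. Schneider, \emph{Hopf algebras and root systems}, Amer. Math. Soc., 2020.

\bibitem[HL]{HL} V. Huynh and T. T. Q. L\^e, \emph{On the colored Jones polynomial and the Kashaev invariant}, J. Math. Sci. 146 (2007).

\bibitem[Le]{Le} T. T. Q. L\^e, \emph{Triangular decomposition of skein algebras}, Quantum Topol. 9 (2018); arXiv:1609.04987.

\bibitem[LY]{LY} T. T. Q. L\^e and T. Yu, \emph{Quantum traces and embeddings of stated skein algebras into quantum tori}, Selecta Math. 28 (2022); arXiv:2012.15272.

\bibitem[LN]{LN} D. L\'opez Neumann, \emph{Twisted Kuperberg invariants of knots and Reidemeister torsion via twisted Drinfeld doubles}, Trans. Amer. Math. Soc. (2024).

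\bibitem[NZ]{NZ} W. D. Neumann and D. Zagier, \emph{Volumes of hyperbolic three-manifolds}, Topology 24 (1985).

\bibitem[PP]{PP} S. Panitch and S. Park, \emph{3d quantum trace map}, arXiv:2403.12850.

\bibitem[Prz]{Prz} J. H. Przytycki, \emph{Skein modules of 3-manifolds}, Bull. Polish Acad. Sci. Math. 39 (1991).

\bibitem[Tur]{Tur} V. G. Turaev, \emph{The Conway and Kauffman modules of a solid torus}, Zap. Nauchn. Sem. LOMI 167 (1988).

\bibitem[Wa]{Wa} M. Wada, \emph{Twisted Alexander polynomial for finitely presentable groups}, Topology 33 (1994).

\end{thebibliography}

\end{document}
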